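\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sO}{{\mathcal O}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\we}{{\textstyle\bigwedge}}

\begin{document}
\title{Cohomological Characterization of the Universal Bundles on Arbitrary Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\def\thefootnote{}
\footnote{\noindent Mathematics Subject Classification 2020: 14F06, 14J60, 14M15.\\
Keywords: Grassmannians, universal bundles, Horrocks criterion, minimal approximations.}

\begin{abstract}
We characterize the direct sums of twists of exterior powers of the two universal bundles of $G(k,n)$ by $2k(n-k-1)$ explicit cohomological vanishings. For $k=1$ this lowers the $n(n-2)$ conditions of Arrondo and Malaspina to $2(n-2)$, and we show that at least $n-2$ conditions of this kind are needed. We also prove that, on any projective variety, the sums of twists of finitely many indecomposable bundles can be characterized by vanishings exactly when they are closed under extensions. In that case one condition suffices, if the test bundle is allowed to be arbitrary. We list the families of irreducible homogeneous bundles on $G(k,n)$ with this property.
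\end{abstract}

\section*{Introduction}

By Horrocks' criterion \cite{H}, the vanishing of the intermediate cohomology detects the direct sums of line bundles on a projective space. Ottaviani \cite{O} found a splitting criterion on Grassmannians, and one may ask for similar criteria in which other summands are allowed. The first cases are due to Kn\"orrer \cite{Kn}, for quadrics, and to Arrondo and Gra\~na \cite{AG}, for $G(1,4)$. Let $Q$ and $S$ be the universal bundles of $G(1,n)$, of ranks $2$ and $n-1$. Arrondo and Malaspina proved in \cite[Theorem 3.3]{AM} that $E$ is a sum of twists of $\sO$, $Q$ and the $\we^jS$ if and only if
$$H^j_*(E\otimes S^iQ)=0\qquad\text{for }0\le i\le n-3,\quad i<j<2n-2-i.$$
These are $n(n-2)$ conditions. Later, Arrondo and Tocino \cite{AT} characterized the sums of twists of $\sO,Q,\dots,S^mQ$ on $G(1,n)$ for $m\le n-2$, and proposed a way to extend the method to other Grassmannians. On a general Grassmannian, Costa and Mir\'o-Roig \cite{CM} characterized the sums of copies of one Schur power of $Q$, without twists. We refer to \cite{O2} for a survey.

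In this paper we extend the theorem of \cite{AM} to every $G(k,n)$ that is not a projective space, with far fewer conditions. We show (Theorem \ref{main}) that {\it $E$ is a direct sum of twists of bundles $\we^iQ$ and $\we^jS$ if and only if
$$H^{a+b+1}_*\big(E\otimes S^a(S^\vee)\otimes S^b(Q^\vee)\big)
=H^{a+b+2}_*\big(E\otimes S^{a+1}(S^\vee)\otimes S^{b+1}(Q^\vee)\big)=0$$
for $0\le a<k$ and $0\le b<n-k-1$.}

We take from \cite{AM} the idea of following cohomology classes along the long exact sequences derived from the universal sequence. In \cite{AM} and \cite{AT} this is combined with Serre duality to split off one summand at a time, and each type of summand needs its own chain of vanishings. Here we map a sum of the expected summands onto $E$ in a minimal way and prove that the kernel is zero, so that the same vanishings serve for all the summands. Such maps are the minimal approximations of Auslander and Smal\o\ \cite{AS}.

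The first section fixes the notation and contains the computations with Bott's theorem.

In the second section we use approximations to decide which classes can be characterized by vanishings at all. On any projective variety, the only obstruction is that the class must be closed under extensions, and then a single condition $H^1_*(E\otimes T)=0$ is enough (Theorem \ref{one}). The proof is modelled on the criterion of freeness of a module by its first Tor with the residue field. It uses two standard tools of representation theory, almost split maps and Wakamatsu's lemma (see \cite{AR}). As an application we settle the question for all finite families of irreducible homogeneous bundles on $G(k,n)$ (Theorem \ref{families}). For instance, the restriction $m\le n-2$ of \cite{AT} disappears if any test bundle is allowed, whereas $S^2Q$ can never be added to the family of \cite{AM}.

The last section contains the main result and a lower bound: a criterion for the same class with irreducible homogeneous test bundles needs at least $\max\{k,n-k-1\}$ conditions (Theorem \ref{lower}). Thus, for fixed $k$, our number of conditions has the optimal order of growth in $n$. For lines it is optimal up to a factor two. We determine the exact minimum only for $G(1,3)$.

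\section{Preliminaries}

We work over $\mathbb C$ and write $H^j_*(E)=\bigoplus_{t\in\mathbb Z}H^j(E(t))$. Let $V$ have dimension $n+1$, let $1\le k\le n-2$, and let $G=G(k,n)$ be the Grassmannian of its $(k+1)$-dimensional quotients. We put $U=S^\vee$, so that the universal sequence is
\begin{equation}\label{univ}
0\to U\to V\otimes\sO\to Q\to0 .
\end{equation}
The ranks $p=k+1$ of $Q$ and $q=n-k$ of $S$ are both at least $2$. We have $\sO(1)=\we^pQ\cong\we^qS$ and
$$\we^cQ^\vee\cong\we^{p-c}Q(-1),\qquad \we^cU\cong\we^{q-c}S(-1).$$
Dualizing \eqref{univ} exchanges $(V,Q,U,p)$ with $(V^*,S,Q^\vee,q)$. The words ``by symmetry'' always refer to this exchange.

We denote by $\sW$ the class of direct sums of twists of exterior powers of $Q$ and of $S$. Its indecomposable members are the twists of $\we^mQ$ with $0\le m<p$ and of $\we^mS$ with $0\le m<q$. Our test bundles will be
$$T_{a,b}=S^aU\otimes S^bQ^\vee .$$

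From \eqref{univ} one obtains the standard exact sequences
\begin{gather}
0\to S^cU\to V\otimes S^{c-1}U\to\dots\to\we^{c-1}V\otimes U\to\we^cV\otimes\sO\to\we^cQ\to0,\label{RQ}\\
0\to S^cQ^\vee\to V^*\otimes S^{c-1}Q^\vee\to\dots\to\we^cV^*\otimes\sO\to\we^cS\to0,\label{RS}\\
0\to S^cU\to S^cV\otimes\sO\to S^{c-1}V\otimes Q\to\dots\to V\otimes\we^{c-1}Q\to\we^cQ\to0.\label{Kos}
\end{gather}

\begin{remark}\label{chain}
An exact sequence $0\to N_c\to\dots\to N_0\to N\to0$ gives a connecting map $H^j(N)\to H^{j+c}(N_c)$. It is injective if $H^{j+s}(N_s)=0$ for $0\le s<c$, and surjective if $H^{j+s+1}(N_s)=0$ for $0\le s<c$.
\end{remark}

The irreducible homogeneous bundles on $G$ are the products of Schur powers $T=\Sigma^\alpha Q\otimes\Sigma^\beta U$, with $\alpha\in\mathbb Z^p$ and $\beta\in\mathbb Z^q$ nonincreasing. They are simple. We attach to $T$ the sets
$$I=\{\alpha_i+p+q-i:1\le i\le p\},\qquad J=\{\beta_i+q-i:1\le i\le q\}.$$
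Bott's theorem (see \cite[\S4.1]{W}) then reads as follows. {\it If $I\cap J\ne\emptyset$, all the cohomology of $T$ vanishes. Otherwise $T$ has exactly one nonzero cohomology group, whose degree is the number of pairs $(x,y)\in I\times J$ with $x<y$. This group is one-dimensional if $I\cup J$ is an interval of integers.}

Twisting by $\sO(t)$ replaces $I$ with $I+t$. By Pieri's formula, $T\otimes\we^mQ$ has one irreducible summand for each way of raising $m$ elements of $I$ by one unit so that all the elements remain distinct. For $T\otimes\we^mS$ one lowers $m$ elements of $J$ instead. Each summand of $T\otimes S^cU$ is obtained by adding to the elements of $J$ nonnegative integers with sum $c$. We define
$$\ell_T(t)=\#\{(x,y)\in I\times J: x+t<y\}.$$
This is a nonincreasing function; more precisely,
\begin{equation}\label{jump}
\ell_T(t-1)=\ell_T(t)+\#\big((I+t)\cap J\big).
\end{equation}

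\begin{remark}\label{degree}
The bundles $T(t)\otimes\we^mQ$ and $T(t)\otimes\we^mS$ can have cohomology only in degree $\ell_T(t)$. Indeed, if $x$ is raised by one unit, or $y$ is lowered by one unit, and the resulting integers are distinct, then the truth of $x<y$ is unchanged.
\end{remark}

\begin{lemma}\label{coh}
Let $F\in\sW$ be indecomposable, and let $0\le a\le p-1$, $0\le b\le q-1$.
\begin{enumerate}
\item[(i)] If $a,b\ge1$, then $H^{a+b}(F\otimes T_{a,b})=0$.
\item[(ii)] Assume that $(a,b)\ne(p-1,q-1)$ or that $H^0(F(1))\ne0$. Then $H^{a+b+1}(F\otimes T_{a,b}(-1))$ is zero, except when
$$b=q-1\ \text{ and }\ F\cong\we^{a+1}Q^\vee,\qquad\text{or}\qquad a=p-1\ \text{ and }\ F\cong\we^{b+1}U.$$
In these cases it is one-dimensional.
\item[(iii)] If $1\le c\le p-1$, then $H^c(F\otimes S^cU)$ is one-dimensional for $F\cong\we^cQ^\vee$ and zero otherwise.
\end{enumerate}
\end{lemma}

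\begin{proof}
For $T=T_{a,b}$ we have
$$I=\{q-b\}\cup[q+1,q+p-1],\qquad J=[0,q-2]\cup\{q-1+a\}.$$
A direct count gives $\ell_T(-2)=a+b+1$. The set $(I-1)\cap J$ has two elements if $a,b\ge1$ and one element otherwise. By \eqref{jump}, $\ell_T(-1)$ equals $a+b-1$ in the first case and $a+b$ in the second. In the first case $a+b$ is therefore not a value of $\ell_T$, and (i) follows from Remark \ref{degree}.

\medskip

For (ii) we may assume, by symmetry, that $F=\we^mQ(t+1)$ with $0\le m<p$. Suppose that the group is nonzero, so that $\ell_T(t)=a+b+1$ and hence $t\le-2$. If $(a,b)\ne(p-1,q-1)$, then $I-2$ meets $J$, and \eqref{jump} gives $t=-2$. If $H^0(F(1))\ne0$, then $t\ge-2$, and again $t=-2$. We thus have to raise $m$ elements of
$$I-2=\{q-2-b\}\cup[q-1,q+p-3]$$
so as to avoid $J$. This is impossible for $1\le b\le q-2$, because $q-2-b$ and $q-1-b$ both lie in $J$. For $b=0$ the element $q-2$ must be raised, which forces all $p$ elements to be raised, contrary to $m<p$.

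Hence $b=q-1$. Now the elements $-1$ and $q-1,\dots,q-2+a$ cannot be raised, while the other $p-1-a$ elements must be. This gives exactly one summand with cohomology, and for it the union of the two sets is $[-1,p+q-2]$. Since $\we^{p-1-a}Q(-1)\cong\we^{a+1}Q^\vee$, we obtain (ii).

\medskip

For (iii) take $(a,b)=(c,0)$. The values of $\ell_T$ at $-2,-1,0$ are $c+1,c,c-1$, so only $F=\we^mQ(-1)$ and $F=\we^mS(-1)$ can contribute. The set $I-1=[q-1,q+p-2]$ contains $q-1+c$ and $q-2+c$, which rules out $\we^mS(-1)$. For $\we^mQ(-1)$ one has to raise exactly the $p-c$ elements that are at least $q-1+c$. The union of the two sets is then $[0,p+q-1]$, and $F\cong\we^cQ^\vee$.
\end{proof}

\begin{remark}\label{ext}
By Bott's theorem, $H^1(\Sigma^\alpha Q\otimes\Sigma^\beta U)\ne0$ if and only if
\begin{equation}\label{h1}
\alpha_{p-1}\ge\beta_1-1\ge\alpha_p+1\ge\beta_2 .
\end{equation}
Some twist satisfies \eqref{h1} exactly when $\alpha_{p-1}>\alpha_p$ and $\beta_1>\beta_2$. Consequently $\Ext^1$ vanishes between two Schur powers of $Q$, and between two Schur powers of $U$. Moreover,
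\begin{align*}
\Ext^1(\Sigma^\alpha Q,\Sigma^\beta U(t))\ne0\text{ for some }t&\iff\alpha_1>\alpha_2\text{ and }\beta_1>\beta_2,\\
\Ext^1(\Sigma^\beta U,\Sigma^\alpha Q(t))\ne0\text{ for some }t&\iff\alpha_{p-1}>\alpha_p\text{ and }\beta_{q-1}>\beta_q.
\end{align*}
The group $\Ext^1(Q,U(t))$ is zero for $t\neq0$, and for $t=0$ it is spanned by \eqref{univ}.
\end{remark}

\section{Approximations and criteria with a single vanishing}

Let $X$ be an integral projective variety of positive dimension with an ample line bundle $\sO(1)$. Fix indecomposable vector bundles $F_1,\dots,F_r$, with $r\ge1$, and let $\sC$ be the class of finite direct sums of their twists. We say that the $F_i$ {\it generate} $\sC$. Recall from \cite{At} that indecomposable bundles have local endomorphism rings and that the Krull--Schmidt theorem holds. In particular, $\sC$ is closed under direct summands.

We start with the version of the minimal approximations of \cite{AS} that we need.

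\begin{lemma}\label{approx}
For any vector bundle $E$ on $X$ there is an exact sequence of vector bundles
$$0\to K\xrightarrow{\ \iota\ }P\xrightarrow{\ \pi\ }E\to0$$
with $P\in\sC$ and with the following properties, which are preserved by twisting:
\begin{enumerate}
\item[(i)] Every morphism from a member of $\sC$ to $E$ lifts to $P$.
\item[(ii)] Write $P$ as a sum of indecomposable bundles. If $F\in\sC$ is indecomposable and $\varphi:F\to K$ is a morphism, then no component of $\iota\varphi$ is an isomorphism.
\item[(iii)] Every endomorphism $g$ of $P$ with $\pi g=\pi$ is an automorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
The modules $H^0_*(F_i^\vee\otimes E)$ are finitely generated over $H^0_*(\sO)$, and their generators give a morphism $\pi$ satisfying (i). Any such $\pi$ is surjective, because $F_1^\vee\otimes E(t)$ is globally generated for $t\gg0$. Choose one with $P$ of least rank. Then $K=\ker\pi$ contains no nonzero direct summand of $P$, since such a summand could be discarded.

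If a component of $\iota\varphi$ were an isomorphism, the image of $\iota\varphi$ would be such a summand. This proves (ii). For (iii), Fitting's lemma says that $\ker g^m$ is a direct summand of $P$ for $m\gg0$. It is contained in $K$, so it is zero and $g$ is an automorphism.
\end{proof}

\begin{theorem}\label{one}
There is a morphism of vector bundles $T\to T'$ on $X$ such that a vector bundle $E$ belongs to $\sC$ if and only if $H^1_*(E\otimes T)\to H^1_*(E\otimes T')$ is injective. Moreover, the following are equivalent:
\begin{enumerate}
\item[(a)] $\sC$ is closed under extensions;
\item[(b)] a vector bundle $E$ belongs to $\sC$ if and only if $H^1_*(E\otimes T)=0$;
\item[(c)] $\sC$ is characterized by some set, possibly infinite, of conditions $H^j(E\otimes N)=0$, where the $N$ are vector bundles.
\end{enumerate}
\end{theorem}

\begin{proof}
The morphisms $F_i\to F_j(t)$ that are not isomorphisms are the homogeneous elements of a graded submodule of $H^0_*(F_i^\vee\otimes F_j)$. Taking finitely many generators for each $j$, we get a morphism $u_i:F_i\to B_i$ with $B_i\in\sC$. None of its components is an isomorphism, and every morphism from $F_i$ to a member of $\sC$ with this property factors through $u_i$. The submodules contain all elements of large degree, so $u_i$ is injective on fibres. Hence its cokernel $v_i:B_i\to Z_i$ is a vector bundle.

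Put $Z=\bigoplus Z_i$. Applying Lemma \ref{approx} to $Z^\vee$ and the $F_i^\vee$, and dualizing, we get an exact sequence of vector bundles
$$0\to Z\xrightarrow{\ w\ }L\to W\to0$$
with $L\in\sC$. Every morphism from $Z$ to a member of $\sC$ extends to $L$, and every endomorphism $h$ of $L$ with $hw=w$ is invertible. We take $T\to T'$ to be $W^\vee\to L^\vee$. The injectivity in the statement then means:
\begin{equation}\label{extend}
\text{for all $t$, every morphism $Z\to E(t)$ extends to $L$.}
\end{equation}
This holds for $E\in\sC$ by construction.

\medskip

Conversely, assume \eqref{extend} and take the sequence of Lemma \ref{approx} for $E$. Let $\varphi:F_i\to K(t)$ be any morphism. By Lemma \ref{approx}(ii), we have $\iota\varphi=\psi u_i$ for some $\psi:B_i\to P(t)$. Since $\pi\psi u_i=0$, the map $\pi\psi$ induces a morphism $Z_i\to E(t)$. This factors through $L$ by \eqref{extend}, so it lifts to some $\chi:Z_i\to P(t)$. Then $\psi-\chi v_i$ takes values in $K(t)$, and its composition with $u_i$ is $\varphi$. Thus $\varphi$ factors through $u_i$.

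Iterating, we can write $\varphi$, for any $m$, as a sum of compositions
$$F_i\to F^{(1)}\to\dots\to F^{(m)}\to K(t)$$
whose first $m$ arrows are nonisomorphisms between indecomposable members of $\sC$. Only finitely many indecomposable $F\in\sC$ satisfy both $\Hom(F_i,F)\ne0$ and $\Hom(F,K(t))\ne0$. The nonisomorphisms between them lie in the radical of the endomorphism algebra of their direct sum, and this radical is nilpotent. Taking $m$ large, we get $\varphi=0$. Since $t$ is arbitrary, $K=0$ and $E\in\sC$.

\medskip

The implications (b)$\Rightarrow$(c)$\Rightarrow$(a) are clear. Assume (a). By the first part, (b) will follow if every extension $0\to F\to M\to W\to0$ with $F\in\sC$ splits. This is Wakamatsu's argument, which we recall. The fibre product $M'=M\times_WL$ is an extension of $L$ by $F$, so it lies in $\sC$. Hence $(0,w):Z\to M'$ extends to a morphism $(g,h):L\to M'$. As $hw=w$, the map $h$ is invertible. Then $gh^{-1}:L\to M$ vanishes on $Z$ and induces a section $W\to M$.
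\end{proof}

On $G$, condition (a) can be made completely explicit for irreducible homogeneous bundles.

\begin{theorem}\label{families}
Let $\sC$ be generated by finitely many irreducible homogeneous bundles on $G$. Then $\sC$ can be characterized by cohomological vanishings, or equivalently by one condition $H^1_*(E\otimes T)=0$, if and only if the following hold:
\begin{enumerate}
\item[(i)] every generator has the form $\Sigma^\alpha Q$ or $\Sigma^\beta U$;
\item[(ii)] if $\Sigma^\alpha Q,\Sigma^\beta U\in\sC$ with $\alpha_1>\alpha_2$ and $\beta_1>\beta_2$, then they are twists of $Q$ and $U$, and $\sO\in\sC$;
\item[(iii)] if $\Sigma^\alpha Q,\Sigma^\beta U\in\sC$ with $\alpha_{p-1}>\alpha_p$ and $\beta_{q-1}>\beta_q$, then they are twists of $Q^\vee$ and $S$, and $\sO\in\sC$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{one} we have to decide when $\sC$ is closed under extensions. Assume (i), (ii), (iii). By Remark \ref{ext}, the only nonzero groups $\Ext^1$ that can occur between indecomposable members of $\sC$ are the one-dimensional groups $\Ext^1(Q(t),U(t))$ and $\Ext^1(S(t),Q^\vee(t))$. If one of them occurs, then $\sO\in\sC$. No two of these groups have the same first argument or the same second argument. Hence the class of an extension between members of $\sC$ is a block diagonal matrix of scalars. After row and column operations in each block, the extension becomes a direct sum of a split sequence and of twists of \eqref{univ} and of its dual. Its middle term therefore lies in $\sC$.

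\medskip

Assume now that $\sC$ is closed under extensions. We claim that $\Ext^1(A,B)=0$ whenever $A,B\in\sC$ are irreducible and either $A=B$ or $\Hom(B,A)=0$. Indeed, for a nonsplit extension $0\to B\to M\to A\to0$, in both cases the inclusion spans $\Hom(B,M)$. Since $M\in\sC$, it has a completely reducible $SL(V)$-equivariant structure. The one-dimensional representation $\Hom(B,M)$ is trivial, so the inclusion is equivariant and hence splits, a contradiction.

Let $F=\Sigma^\alpha Q\otimes\Sigma^\beta U$ with neither $\alpha$ nor $\beta$ constant. Then $F^\vee\otimes F$ has the direct summand $\Sigma^{(1,0,\dots,0,-1)}Q\otimes\Sigma^{(1,0,\dots,0,-1)}U$, which satisfies \eqref{h1}. Thus $\Ext^1(F,F)\ne0$, and the claim gives (i).

In the situation of (ii), put $A=\Sigma^\alpha Q$ and $B=\Sigma^\beta U$, twisted so that $\Ext^1(A,B)\ne0$. By \eqref{h1},
$$-\alpha_p\ge-\alpha_2\ge\beta_1-1\ge1-\alpha_1\ge\beta_2\ge\beta_q .$$
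By the claim $\Hom(B,A)\ne0$, which by Bott's theorem means $\alpha_p\ge-\beta_q$. So all these inequalities are equalities, that is, $A=Q(s)$ and $B=U(s)$ with $s=\alpha_p$. Then \eqref{univ} shows that $\sO\in\sC$. This proves (ii), and (iii) follows by symmetry.
\end{proof}

\begin{example}
The class $\sW$ satisfies (i), (ii), (iii), and so does the class generated by any finite set of Schur powers of $Q$. On $G(1,n)$ the same is true for
$$\sO,\ Q,\ \dots,\ S^mQ,\ \we^2S,\ \dots,\ \we^{n-3}S$$
with $m$ arbitrary. On the other hand, no finite family of irreducible homogeneous bundles containing $S^2Q$ and $U$ can be characterized by vanishings. On $G(1,n)$ the obstruction is $H^1(U\otimes S^2Q(-1))\cong V$. (This group is missing from the list in \cite[Remark 1.1]{AM}, but it plays no role in \cite[Theorem 3.3]{AM}.)
\end{example}

\begin{example}\label{reducible}
Irreducible test bundles are not always enough. On $G(1,3)$, Bott's theorem shows that $H^1_*$ and $H^3_*$ of $S^xQ\otimes S^yU$ are nonzero exactly when $x,y\ge1$, and that $H^2_*$ is nonzero exactly when $|x-y|\ge2$. Hence a condition $H^j_*(E\otimes S^xQ\otimes S^yU)=0$ with $0\le j\le4$ holds for all of $\sO,Q,S^2Q,S^3Q$ only if $j\in\{1,3\}$ and $y=0$. It then holds for $S^4Q$ as well.
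\end{example}

\section{Characterization of the exterior powers of the universal bundles on $G(k,n)$}

In contrast with Example \ref{reducible}, the class $\sW$ has a short and explicit criterion with irreducible test bundles. From the previous section its proof uses only Lemma \ref{approx}.

\begin{theorem}\label{main}
Let $E$ be a vector bundle on $G=G(k,n)$, with $1\le k\le n-2$. Then $E$ is a direct sum of twists of bundles of the form $\we^iQ$ or $\we^jS$ if and only if, for all $0\le a\le k-1$ and $0\le b\le n-k-2$:
\begin{enumerate}
\item[(a)] $H^{a+b+1}_*(E\otimes S^aU\otimes S^bQ^\vee)=0$;
\item[(b)] $H^{a+b+2}_*(E\otimes S^{a+1}U\otimes S^{b+1}Q^\vee)=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
We say that a vector bundle $N$ satisfies $(V_{a,b})$ if $H^{a+b+1}_*(N\otimes T_{a,b})=0$. Thus (a) is $(V_{a,b})$ for $0\le a\le p-2$ and $0\le b\le q-2$. Condition (b) says that $H^{a+b}_*(E\otimes T_{a,b})=0$ for $1\le a\le p-1$ and $1\le b\le q-1$. By Lemma \ref{coh}(i),(ii), the members of $\sW$ satisfy both.

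For the converse we use, for $1\le c\le p$, two maps that are functorial in $N$:
$$\Hom(\we^cQ^\vee,N)\xrightarrow{\ \sigma_c\ }H^c(N\otimes S^cU)\xrightarrow{\ \tau_c\ }H^{c+q-1}(N\otimes T_{c-1,q-1}(-1)).$$
The first is the connecting map of \eqref{RQ} tensored with $N$. To define $\tau_c$, include $S^cU$ as a direct summand of
$$S^{c-1}U\otimes U\cong S^{c-1}U\otimes\we^{q-1}S(-1).$$
Then apply the connecting map of the sequence \eqref{RS} ending in $\we^{q-1}S$, tensored with $N\otimes S^{c-1}U(-1)$. By Remark \ref{chain}:
\begin{enumerate}
\item[(A)] $\sigma_c$ is surjective if $N$ satisfies $(V_{s,0})$ for $0\le s\le c-1$;
\item[(B)] $\sigma_c$ is injective if $H^s(N\otimes S^sU)=0$ for $0\le s\le c-1$;
\item[(C)] $\tau_c$ is injective if $N$ satisfies $(V_{c-1,s})$ for $0\le s\le q-2$.
\end{enumerate}

Let $E$ satisfy (a) and (b), and let $0\to K\xrightarrow{\iota}P\to E\to0$ be given by Lemma \ref{approx} for the class $\sW$. We prove in three steps that $K=0$.

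\medskip

\noindent{\it Step 1. For $0\le a\le p-1$ and $0\le b\le q-1$, the map
$$H^{a+b+1}_*(K\otimes T_{a,b})\to H^{a+b+1}_*(P\otimes T_{a,b})$$
is injective. In particular $K$ satisfies {\rm(a)}, because $P$ does.}

\smallskip

We must see that $H^{a+b}_*(P\otimes T_{a,b})\to H^{a+b}_*(E\otimes T_{a,b})$ is surjective. If $a,b\ge1$, the target is zero by (b). If $a=b=0$, this follows from Lemma \ref{approx}(i). If $a\ge1$ and $b=0$, then by (a) and (A) every class in $H^a(E(t)\otimes S^aU)$ is the image under $\sigma_a$ of a morphism $\we^aQ^\vee\to E(t)$. This morphism lifts to $P(t)$, hence so does the class. The case $a=0$, $b\ge1$ follows by symmetry.

\medskip

\noindent{\it Step 2. For $1\le c\le p-1$, the bundle $K$ satisfies $(V_{c-1,q-1})$ and $H^c_*(K\otimes S^cU)=0$. By symmetry, it also satisfies $(V_{p-1,s})$ for $0\le s\le q-2$.}

\smallskip

Put $D=T_{c-1,q-1}(-1)$ and $e=c+q-1$. We have a commutative diagram with exact rows
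$$\begin{CD}
H^c(K\otimes S^cU)@>f>>H^c(P\otimes S^cU)@>g>>H^c(E\otimes S^cU)\\
@VV\tau_cV @VV\tau_cV @VV\tau_cV\\
H^e(K\otimes D)@>f'>>H^e(P\otimes D)@>g'>>H^e(E\otimes D).
\end{CD}$$
Since $K$, $P$ and $E$ satisfy (a), the three vertical maps are injective by (C). The middle one is bijective: by Lemma \ref{coh}(ii),(iii), the dimensions of its source and of its target both equal the multiplicity of $\we^cQ^\vee$ as a summand of $P$.

We claim that $f=0$. By (A), every class in its source is $\sigma_c(\varphi)$ for some $\varphi:\we^cQ^\vee\to K$, and its image is $\sigma_c(\iota\varphi)$. By Lemma \ref{coh}(iii), only the components of $\iota\varphi$ in the summands $\we^cQ^\vee$ of $P$ contribute. These components are scalars, so they vanish by Lemma \ref{approx}(ii). This proves the claim.

It follows that $g$ is injective. Hence $g'$ is injective, and $f'=0$. But $f'$ is injective by Step 1, so $H^e(K\otimes D)=0$, and therefore also $H^c(K\otimes S^cU)=0$. The same argument applies to every twist of the sequence, which completes this step.

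\medskip

\noindent{\it Step 3. We have $K=0$.}

\smallskip

Otherwise we may twist so that $H^0(K)=0$ and $H^0(K(1))\ne0$. Take a nonzero morphism $\varphi:\we^pQ^\vee=\sO(-1)\to K$. By Step 2, the bundle $K$ satisfies the hypotheses of (B) and (C) for $c=p$, so $\tau_p\sigma_p(\varphi)\ne0$. By Step 1 with $(a,b)=(p-1,q-1)$, the class
$$\tau_p\sigma_p(\iota\varphi)\in H^{p+q-1}(P\otimes T_{p-1,q-1}(-1))$$
is also nonzero. Thus $\iota\varphi$ has a nonzero component $\sO(-1)\to F$ in an indecomposable summand $F$ of $P$ with $H^{p+q-1}(F\otimes T_{p-1,q-1}(-1))\ne0$. Since $H^0(F(1))\ne0$, Lemma \ref{coh}(ii) gives $F\cong\sO(-1)$. This component is then an isomorphism, contradicting Lemma \ref{approx}(ii).

Hence $E\cong P$ belongs to $\sW$.
\end{proof}

The number of conditions cannot be bounded independently of $n$ as long as the test bundles are irreducible:

\begin{theorem}\label{lower}
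Suppose that $\sW$ is characterized by $m$ conditions of the form $H^j_*(E\otimes T)=0$, with $T$ irreducible homogeneous. Then $m\ge\max\{k,n-k-1\}$.
\end{theorem}

\begin{proof}
By symmetry it is enough to prove $m\ge p-1$. For $2\le c\le p$, define $N_c$ by the last map of \eqref{Kos}:
\begin{equation}\label{Nc}
0\to N_c\to V\otimes\we^{c-1}Q\to\we^cQ\to0 .
\end{equation}
This sequence does not split, since $\Hom(\we^cQ,\we^{c-1}Q)=0$. By Remark \ref{ext}, $\Ext^1(\we^cQ,F)=0$ for all $F\in\sW$. Hence none of the $p-1$ bundles $N_c$ is in $\sW$. It suffices to show that a condition $H^j_*(E\otimes T)=0$ that holds on $\sW$ fails for at most one of them.

Assume $H^j(N_c\otimes T(t))\ne0$. Since $H^j(\we^{c-1}Q\otimes T(t))=0$, the sequence \eqref{Nc} gives $H^{j-1}(\we^cQ\otimes T(t))\ne0$. By Remark \ref{degree}, $\ell_T(t)=j-1$, and no bundle $\we^iQ\otimes T(t)$ has cohomology in degree at least $j$. We apply Remark \ref{chain} to the resolution
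$$0\to S^cU\to S^cV\otimes\sO\to\dots\to S^2V\otimes\we^{c-2}Q\to N_c\to0$$
tensored with $T(t)$. It shows that $S^cU\otimes T(t)$ has nonzero cohomology in degree $j+c-1=\ell_T(t)+c$.

Let $I$ and $J=\{y_1,\dots,y_q\}$ be the sets attached to $T$. By Pieri's formula and Bott's theorem, there are integers $y_i'\ge y_i$, none of them in $I+t$, such that
$$\sum_i(y_i'-y_i)=c=\sum_i\#\big((I+t)\cap[y_i,y_i'-1]\big).$$
Thus every interval $[y_i,y_i'-1]$ is contained in $I+t$, and $y_i'$ is the least integer outside $I+t$ that is at least $y_i$. So $c$ is determined by $T$ and $t$. Moreover, $c>0$ implies that $I+t$ meets $J$. By \eqref{jump}, $t$ is then the least integer with $\ell_T(t)=j-1$. Hence $c$ is determined by $T$ and $j$.
\end{proof}

\begin{example}
For $k=1$, Theorem \ref{main} says that $E$ is a direct sum of twists of $\sO$, $Q$ and the $\we^jS$ if and only if
\begin{gather*}
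H^1_*(E)=H^2_*(E\otimes Q)=\dots=H^{n-2}_*(E\otimes S^{n-3}Q)=0,\\
H^2_*(E\otimes U\otimes Q)=H^3_*(E\otimes U\otimes S^2Q)=\dots=H^{n-1}_*(E\otimes U\otimes S^{n-2}Q)=0.
\end{gather*}
The first line is hypothesis (a) of \cite[Theorem 3.3]{AM}. The $n-2$ conditions of the second line replace the remaining $(n-1)(n-2)$ conditions of that theorem.
\end{example}

\begin{example}\label{Q4}
On the quadric $G(1,3)\subset\mathbf P^5$ the bound of Theorem \ref{lower} is attained: $E\in\sW$ if and only if $H^2_*(E\otimes\Omega_G)=0$. Since $\Omega_G=T_{1,1}$, we only have to show that this condition implies $H^1_*(E)=0$. Let $M$ be the restriction of $\Omega_{\mathbf P^5}$ to $G$, and consider
$$0\to\sO(-2)\to M\to\Omega_G\to0,\qquad 0\to M\to\sO(-1)^6\to\sO\to0 .$$
Let $h$ and $h'$ be the dimensions of $H^2_*(E)$ and $H^2_*(E\otimes M)$, which are finite. The first sequence gives $h'\le h$ and the second gives $6h\le h'+h$. Hence $h=h'=0$. Then $H^1(E(t-1))^6\to H^1(E(t))$ is surjective for all $t$. As these groups vanish for $t\ll0$, we get $H^1_*(E)=0$.
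\end{example}

\begin{remark}
On $G(1,n)$ a linear number of conditions cannot be reached with the test bundles $S^iQ$ of \cite{AM} alone. For $1\le a\le b\le n-2$ consider $N=\Sigma^{(2^a,1^{b-a},0^{q-b})}U$, which is not in $\sW$. Its set $J$ is $[0,q+1]$ with the two gaps $q+1-a$ and $q-b$, while the set $I$ of $S^iQ(t)$ consists of two integers at distance $i+1$. Suppose that $H^j(N\otimes S^iQ(t))\ne0$. If no element of $I$ lies in a gap, Bott's theorem gives $H^j_*(S^iQ)\ne0$. If exactly one does, it gives $H^j_*(\we^mU\otimes S^iQ)\ne0$ for $m=a$ or $m=b$. If both do, then $(j,i)=(a+b,b-a)$. So this last condition is the only one that holds on $\sW$ and can exclude $N$, and at least $\binom{n-1}{2}$ conditions are needed.
\end{remark}

\begin{remark}
With arbitrary test bundles, the least number of conditions characterizing $\sW$ is one, by Theorem \ref{families}. With irreducible homogeneous test bundles it lies between $\max\{k,n-k-1\}$ and $2k(n-k-1)$. We do not know whether (b) implies (a) in Theorem \ref{main}, as it does in Example \ref{Q4}. If so, the minimum on $G(1,n)$ would be exactly $n-2$.
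\end{remark}

\end{document}
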